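\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{theorem}[Lemma]{Theorem}
\newtheorem{coro}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{rema}[Lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\newcommand{\Id}{{\rm Id}}
\newcommand{\ZZ}{{\rm Z}}
\newcommand{\Ab}{{\rm Ab}}
\newcommand{\HH}{{\rm HH}}
\newcommand{\HK}{{\rm HK}}
\newcommand{\HR}{{\rm HR}}
\newcommand{\op}{{\rm op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\ph}{\varphi}
\newcommand{\ol}{\overline}
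\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the derived invariance of higher K\"ulshammer ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Volkov and Zvonareva attached K\"ulshammer ideals to a graded category and to the Hochschild cohomology of an algebra, and proved their invariance under graded and derived equivalences respectively. We obtain both statements, for all algebras and all fields of positive characteristic, from a projection formula and the associativity of the tensor product. We also prove the description of the ideals in degree zero for finite dimensional algebras over any such field.
\end{abstract}

\section{Introduction}

Let $\kk$ be a field of characteristic $p>0$. For a symmetric $\kk$-algebra $\Lambda$, K\"ulshammer studied the ideals
$$\{b\in\Lambda\mid b^{p^r}\in[\Lambda,\Lambda]\}^{\perp},\qquad r\ge0,$$
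of the center of $\Lambda$ (see \cite{Kul}). Zimmermann showed that derived equivalences preserve them \cite{Zim1}, and they have since served in derived equivalence classifications \cite{HS,HZ}. Versions for non-symmetric algebras and for higher Hochschild (co)homology can be found in \cite{BHZ,Zim2,Zim3}.

Volkov and Zvonareva \cite{VZ} introduced ideals $K_{r,s}\cA$ in the center $\ZZ(\cA)$ of any graded category $\cA$, using the action of the center on the abelianization $\Ab(\cA)$. The category of perfect complexes then yields ideals $\HK^*_{r,s}(\Lambda)$ in the Hochschild cohomology of any algebra $\Lambda$. Their main result, \cite[Theorem 5.4]{VZ}, says that these ideals form decreasing chains and that for derived equivalent $\Lambda$ and $\Gamma$ there is an isomorphism of graded algebras
$$\ph:\HH^*(\Lambda)\to\HH^*(\Gamma)\quad\mbox{with}\quad\ph\big(\HK^*_{r,s}(\Lambda)\big)=\HK^*_{r,s}(\Gamma)\mbox{ for all }r,s.$$
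It rests on the corresponding statement for graded categories, \cite[Theorem 3.3]{VZ}. We reprove the two statements in full as Theorems \ref{main} and \ref{graded}.

The proof in \cite{VZ}, the only one we know of, moves central elements forward along an equivalence $F$. This takes a formula involving a quasi-inverse and a natural isomorphism, and the formula has to be followed through a computation with commutators. One then compares two descriptions of the graded center, extends $F$ to orbit categories, and makes a second computation with a tilting complex and its inverse.

We move central elements backward instead. The restriction $F^*$ on centers and the induced map $F_*$ on abelianizations involve no choices, and by their very definition
$$F_*\big(F^*(z)\,u\big)=z\,F_*(u).$$
This replaces the first computation. Next, we describe the isomorphism $\ph$ attached to a two-sided tilting complex $U$ by the equation
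$$a\ot1_U=1_U\ot\ph(a).$$
Tensoring it with a perfect complex replaces the second computation. Inverses are used only to see that certain maps are bijective, and since all functors are graded from the start, the two intermediate steps disappear. Apart from the basic properties of the derived tensor product, the one result we quote for the main theorem is Rickard's theorem on two-sided tilting complexes, which \cite{VZ} uses as well.

The gain lies in this route, the ingredients being known. The functoriality of the abelianization, also called the trace of a category, is standard \cite{BGHL}. Lemma \ref{power} is Brauer's classical argument, given with signs in \cite[Lemma 3.1]{VZ}. The map $\ph$ is Rickard's isomorphism \cite{Ric2}, and comparing two Hochschild cohomologies through their actions on a bimodule is an idea used by Keller \cite{Kel2}. An analogous invariance statement for the action of $\HH^*$ on $\HH_*$ is due to Armenta and Keller \cite{AK}.

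The proof of the main theorem ends with Section \ref{sHH}. Section \ref{szero} is a supplement which identifies $\HK^0_{r,0}(\Lambda)$ for finite dimensional $\Lambda$, as in \cite[Corollary 6.4]{VZ}. There we follow the ideas of \cite{VZ} more closely, but take account of residue division algebras different from $\kk$; the closing example shows why this is needed. The Calabi--Yau duality of \cite[Section 4]{VZ} is independent of these results and is not treated here.

\section{Center and abelianization}

In this section we fix notation and prove the projection formula. Categories and functors are $\kk$-linear, and we work in a universe in which all our categories are small.

A category is \emph{graded} if its morphism spaces are $\bZ$-graded and degrees add under composition. We write $|f|$ for the degree of a homogeneous morphism. A functor is \emph{graded} if it preserves degrees. A \emph{degree preserving equivalence} is a fully faithful graded functor $F:\cA\to\cB$ such that each object of $\cB$ admits an isomorphism of degree zero to some $Fx$. As for ordinary categories, there is then a graded functor $G$ with natural isomorphisms $GF\cong\Id_\cA$ and $FG\cong\Id_\cB$ of degree zero.

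\begin{Def}
Let $\cA$ be a graded category. Its \emph{center} $\ZZ(\cA)$ is the graded algebra whose elements of degree $n$ are the families $z_x\in\cA(x,x)_n$, $x\in\cA$, with
$$fz_x=(-1)^{n|f|}z_yf\quad\mbox{for all homogeneous }f:x\to y.$$
Its \emph{abelianization} $\Ab(\cA)$ is the quotient of $\bigoplus_x\cA(x,x)$ by the span of the commutators $[f,g]=fg-(-1)^{|f||g|}gf$, where $f:x\to y$ and $g:y\to x$ are homogeneous. The class of $f$ is denoted by $\ol f$.
\end{Def}

These are the spaces $\cA^\cA$ and $\cA_\cA$ of \cite{VZ}. The center is graded commutative. Multiplying $[f,g]$ by a central element $z$ gives $[z_yf,g]$, so the rule $z\ol f=\ol{z_xf}$ makes $\Ab(\cA)$ a graded $\ZZ(\cA)$-module. The right action differs from this one only by signs, so we use left annihilators throughout.

A graded functor $F:\cA\to\cB$ induces a graded linear map
$$F_*:\Ab(\cA)\to\Ab(\cB),\qquad F_*\ol f=\ol{Ff}.$$
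If $F$ is fully faithful, it also induces a homomorphism of graded algebras
$$F^*:\ZZ(\cB)\to\ZZ(\cA),\qquad F\big(F^*(z)_x\big)=z_{Fx}.$$
Clearly $(GF)_*=G_*F_*$ and $(GF)^*=F^*G^*$.

\begin{Lemma}\label{proj}
For a degree preserving equivalence $F:\cA\to\cB$, the maps $F_*$ and $F^*$ are bijective, and
\begin{equation}\label{pf}
F_*\big(F^*(z)\,u\big)=z\,F_*(u)\qquad\mbox{for }z\in\ZZ(\cB),\ u\in\Ab(\cA).
\end{equation}
\end{Lemma}
\begin{proof}
For $u=\ol f$ with $f:x\to x$, both sides of \eqref{pf} are the class of $z_{Fx}F(f)$. Let $H$ be a graded endofunctor with a natural isomorphism $\gamma:\Id\to H$ of degree zero. For an endomorphism $f$ of $x$ and a central element $z$ we have
$$\ol{Hf}=\ol{\gamma_xf\gamma_x^{-1}}=\ol f,\qquad H(z_x)=\gamma_xz_x\gamma_x^{-1}=z_{Hx}.$$
So $H_*$ and $H^*$ are identity maps. Now take $H=GF$ and $H=FG$.
\end{proof}

\section{K\"ulshammer ideals under graded equivalences}

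In this section we recall the ideals of \cite{VZ} and prove their invariance. The first lemma is needed to state the definition. We view $E=\bigoplus_x\cA(x,x)$ as a graded algebra under componentwise composition.

\begin{Lemma}\label{power}
There is a unique additive map $\xi:\Ab(\cA)\to\Ab(\cA)$ with $\xi(\ol f)=\ol{f^p}$ for all homogeneous $f\in E$.
\end{Lemma}
\begin{proof}
Note that $(-1)^{p-1}=1$ in $\kk$. Hence, for $f,g\in E_n$, the class of a word of length $p$ in $f$ and $g$ does not change under cyclic rotation. The words other than $f^p$ and $g^p$ fall into orbits of size $p$, so $f\mapsto\ol{f^p}$ is additive on $E_n$. For homogeneous $f:x\to y$ and $g:y\to x$, moving the first factor to the end gives $\ol{(fg)^p}=(-1)^{|f||g|}\ol{(gf)^p}$. So this additive map vanishes on commutators.
\end{proof}

Since $\xi$ multiplies degrees by $p$ and $\xi(\lambda u)=\lambda^p\xi(u)$ for $\lambda\in\kk$, the kernel $T_r\cA$ of $\xi^r$ is a graded subspace of $\Ab(\cA)$.

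\begin{Def}[\cite{VZ}]
For $r\ge0$ and $s\in\bZ$, the \emph{K\"ulshammer ideal} $K_{r,s}\cA\subseteq\ZZ(\cA)$ is the graded subspace with components
$$(K_{r,s}\cA)_n=\{z\in\ZZ(\cA)_n\mid z\,(T_r\cA)_{s-n}=0\}.$$
We put $K_r\cA=\bigcap_sK_{r,s}\cA$. The \emph{Reynolds ideals} are $R_s\cA=\bigcap_rK_{r,s}\cA$ and $R\cA=\bigcap_rK_r\cA$.
\end{Def}

\begin{theorem}\label{graded}
For a graded category $\cA$ and $s\in\bZ$ there are chains of graded ideals
\begin{gather*}
\ZZ(\cA)=K_{0,s}\cA\supseteq K_{1,s}\cA\supseteq\dots\supseteq R_s\cA,\\
\ZZ(\cA)=K_0\cA\supseteq K_1\cA\supseteq\dots\supseteq R\cA.
\end{gather*}
A degree preserving equivalence $F:\cA\to\cB$ induces an isomorphism of graded algebras $(F^*)^{-1}:\ZZ(\cA)\to\ZZ(\cB)$ which takes each of these ideals onto the corresponding ideal for $\cB$.
\end{theorem}
\begin{proof}
It suffices to treat $K_{r,s}$, the other ideals being intersections of these. The inclusions come from $0=T_0\cA\subseteq T_1\cA\subseteq\cdots$. For homogeneous $w\in\ZZ(\cA)$ and $u\in\Ab(\cA)$ we have $\xi(wu)=\pm w^p\xi(u)$, so $T_r\cA$ is a submodule. Therefore, if $z\in(K_{r,s}\cA)_n$ and $|w|=m$, then
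$$zw\,(T_r\cA)_{s-n-m}\subseteq z\,(T_r\cA)_{s-n}=0.$$
Thus $K_{r,s}\cA$ is an ideal.

Since $F(f^p)=(Ff)^p$, the bijection $F_*$ commutes with $\xi$ and maps $T_r\cA$ onto $T_r\cB$. For $z\in\ZZ(\cB)_n$, formula \eqref{pf} now gives
$$F_*\big(F^*(z)\,(T_r\cA)_{s-n}\big)=z\,(T_r\cB)_{s-n}.$$
Hence $F^*(z)\in K_{r,s}\cA$ if and only if $z\in K_{r,s}\cB$.
\end{proof}

\section{Derived invariance in Hochschild cohomology}\label{sHH}

In this section $\Lambda$ and $\Gamma$ are arbitrary $\kk$-algebras, and modules are right modules.

We regard the derived category of $\Lambda$ as a graded category $\cD(\Lambda)$. A morphism $f:X\to Y$ of degree $n$ is an ordinary morphism $X\to Y[n]$, and its composition with $g$ is $g[n]\circ f$. Let $\cP(\Lambda)$ be the full subcategory of perfect complexes, that is, of objects isomorphic to bounded complexes of finitely generated projective modules. This is the category ${\rm K^b_p}\Lambda/[1]$ of \cite{VZ}. The algebra $\HH^*(\Lambda)$ is the graded endomorphism algebra of $\Lambda$ in $\cD(\Lambda^\op\ot_\kk\Lambda)$.

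Tensor products over $\Lambda$ and $\Gamma$ are derived. Recall that on K-projective complexes of modules or bimodules the graded morphisms are the cohomology of the $\Hom$ complex, and the derived tensor product is the ordinary one, with $(f\ot g)(x\ot y)=(-1)^{|g||x|}f(x)\ot g(y)$. Consequently the tensor product is a graded functor in each variable,
\begin{equation}\label{inter}
(f\ot1)(1\ot g)=(-1)^{|f||g|}(1\ot g)(f\ot1),
\end{equation}
and the usual associativity and unit isomorphisms are natural for morphisms of all degrees. We treat these isomorphisms as identifications.

For $a\in\HH^*(\Lambda)$ and $X\in\cP(\Lambda)$ put
$$\chi_\Lambda(a)_X=1_X\ot a,$$
an endomorphism of $X=X\ot_\Lambda\Lambda$. This family is central by \eqref{inter}. The resulting homomorphism of graded algebras $\chi_\Lambda:\HH^*(\Lambda)\to\ZZ(\cP(\Lambda))$ is the \emph{characteristic homomorphism}.

We use Rickard's theorem in the following form (\cite{Ric1,Ric2}, see also \cite[Section 2.2]{Kel1}). \emph{If $\Lambda$ and $\Gamma$ are derived equivalent, then there are $U\in\cD(\Lambda^\op\ot_\kk\Gamma)$ and $V\in\cD(\Gamma^\op\ot_\kk\Lambda)$ with isomorphisms $U\ot_\Gamma V\cong\Lambda$ and $V\ot_\Lambda U\cong\Gamma$ of degree zero in the derived categories of bimodules. The quasi-inverse equivalences $-\ot_\Lambda U$ and $-\ot_\Gamma V$ preserve perfect complexes.}

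\begin{Def}[\cite{VZ}]
The \emph{higher K\"ulshammer and Reynolds ideals} $\HK^*_{r,s}(\Lambda)$, $\HK^*_r(\Lambda)$, $\HR^*_s(\Lambda)$, $\HR^*(\Lambda)$ are the preimages under $\chi_\Lambda$ of $K_{r,s}\cP(\Lambda)$, $K_r\cP(\Lambda)$, $R_s\cP(\Lambda)$, $R\cP(\Lambda)$, respectively.
\end{Def}

\begin{theorem}\label{main}
For an algebra $\Lambda$ and $s\in\bZ$ there are chains of graded ideals
\begin{gather*}
\HH^*(\Lambda)=\HK^*_{0,s}(\Lambda)\supseteq\HK^*_{1,s}(\Lambda)\supseteq\dots\supseteq\HR^*_s(\Lambda),\\
\HH^*(\Lambda)=\HK^*_0(\Lambda)\supseteq\HK^*_1(\Lambda)\supseteq\dots\supseteq\HR^*(\Lambda).
\end{gather*}
If $\Gamma$ is derived equivalent to $\Lambda$, then one isomorphism of graded algebras $\ph:\HH^*(\Lambda)\to\HH^*(\Gamma)$ takes each of these ideals, for all $r$ and $s$, onto the corresponding ideal for $\Gamma$.
\end{theorem}
\begin{proof}
The chains are the preimages of those in Theorem \ref{graded}. Choose $U$ and $V$ as above. The graded functors
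$$\cD(\Lambda^\op\ot_\kk\Lambda)\xrightarrow{\ -\ot_\Lambda U\ }\cD(\Lambda^\op\ot_\kk\Gamma)\xleftarrow{\ U\ot_\Gamma-\ }\cD(\Gamma^\op\ot_\kk\Gamma)$$
are equivalences, with quasi-inverses given by tensoring with $V$. They send $\Lambda$ and $\Gamma$ to $U$, and so identify both $\HH^*(\Lambda)$ and $\HH^*(\Gamma)$ with the graded endomorphism algebra of $U$. Thus the equation
$$a\ot1_U=1_U\ot\ph(a)$$
defines an isomorphism of graded algebras $\ph:\HH^*(\Lambda)\to\HH^*(\Gamma)$.

Consider the degree preserving equivalence $F=-\ot_\Lambda U:\cP(\Lambda)\to\cP(\Gamma)$. For each $X\in\cP(\Lambda)$,
$$F\big(\chi_\Lambda(a)_X\big)=1_X\ot a\ot1_U=1_X\ot1_U\ot\ph(a)=\chi_\Gamma(\ph(a))_{FX}.$$
This says that $\chi_\Lambda=F^*\chi_\Gamma\ph$. By Theorem \ref{graded}, $\chi_\Lambda(a)$ lies in $K_{r,s}\cP(\Lambda)$ if and only if $\chi_\Gamma(\ph(a))$ lies in $K_{r,s}\cP(\Gamma)$. Hence $\ph\big(\HK^*_{r,s}(\Lambda)\big)=\HK^*_{r,s}(\Gamma)$, and the remaining ideals are intersections of these.
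\end{proof}

\begin{rema}
Tensoring the equation for $\ph$ with $V$ on the left shows that $\ph(a)$ corresponds to $1_V\ot a\ot1_U$ under $V\ot_\Lambda U\cong\Gamma$. So $\ph$ is the isomorphism used in \cite{VZ}. The proof also gives the derived invariance of the ideals $K_{r,s}\cP(\Lambda)$ and $\Ker\chi_\Lambda$.
\end{rema}

\section{Degree zero}\label{szero}

In this section $\Lambda$ is finite dimensional. By Lemma \ref{proj} we may replace $\cP(\Lambda)$ by the full subcategory $\cP$ of bounded complexes of finitely generated projective modules, in which morphisms are homotopy classes. The inclusion of the single object $\Lambda$ induces a map
$$\iota:\Lambda/[\Lambda,\Lambda]\to\Ab(\cP)_0.$$
It commutes with $\xi$ and with the action of the center $\ZZ(\Lambda)=\HH^0(\Lambda)$.

We begin with the construction of the Hattori--Stallings trace \cite{Hat,Sta}, written for graded categories.

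\begin{Lemma}\label{HS}
Let $\cA$ be a full subcategory of a graded category $\cB$. Suppose that the identity of each $y\in\cB$ is a finite sum $\sum_i\beta_i\alpha_i$, where $\alpha_i:y\to x_i$ and $\beta_i:x_i\to y$ are homogeneous of opposite degrees and $x_i\in\cA$. Then $\Ab(\cA)_0\to\Ab(\cB)_0$ is bijective.
\end{Lemma}
\begin{proof}
Fix such sums, taking $1_y=1_y1_y$ for $y\in\cA$. For $g:y\to y$ of degree zero put
$$t(g)=\sum_i(-1)^{|\alpha_i|}\,\ol{\alpha_ig\beta_i}\in\Ab(\cA)_0.$$
The image of $t(g)$ in $\Ab(\cB)_0$ is $\sum_i\ol{g\beta_i\alpha_i}=\ol g$, and $t(g)=\ol g$ if $y\in\cA$. It remains to see that $t$ vanishes on commutators. Let $v:y\to y'$ and $w:y'\to y$ have degrees $m$ and $-m$, and let $\sum_j\beta'_j\alpha'_j$ be the sum fixed for $y'$. Then
\begin{align*}
t(wv)&=\sum_{i,j}(-1)^{|\alpha_i|}\,\ol{(\alpha_iw\beta'_j)(\alpha'_jv\beta_i)}\\
&=\sum_{i,j}(-1)^{m+|\alpha'_j|}\,\ol{(\alpha'_jv\beta_i)(\alpha_iw\beta'_j)}=(-1)^mt(vw).\qedhere
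\end{align*}
\end{proof}

The modification of the differential in the next proof is taken from the proof of \cite[Theorem 6.2]{VZ}.

\begin{Lemma}\label{nil}
The map $\iota$ is injective, and its image contains the class of every nilpotent endomorphism of degree zero in $\cP$.
\end{Lemma}
\begin{proof}
Let $\cG$ have the same objects as $\cP$, with all graded $\Lambda$-linear maps as morphisms, regardless of differentials. By the dual basis lemma and Lemma \ref{HS}, $\Ab(\cG)_0=\Lambda/[\Lambda,\Lambda]$. A null-homotopic map $dh+hd$ is the commutator $[d,h]$ in $\cG$. So choosing representatives gives a map $\Ab(\cP)_0\to\Ab(\cG)_0$, and this map is left inverse to $\iota$.

Let $f:X\to X$ be a chain map that is nilpotent up to homotopy. By Fitting's lemma, $X$ is the sum of a complex on which $f$ is nilpotent and a complex on which $f$ is invertible. The latter is contractible, so we may assume that $f^N=0$ as a chain map. Fix $j$, and let $X'$ be obtained from $X$ by replacing the differential $d^j:X^j\to X^{j+1}$ with $d^jf$. There are chain maps $v:X\to X'$ and $w:X'\to X$ given by
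$$(v,w)=(1,f)\mbox{ in degrees}\le j,\qquad(v,w)=(f,1)\mbox{ in degrees}>j.$$
Both composites equal $f$, so $f$ has the same class on $X$ and on $X'$. Doing this $N$ times for each $j$ with $d^j\ne0$, we reach a complex with zero differential. Its dual basis maps are morphisms in $\cP$, and the formula $\ol f=\sum_i\pm\ol{\alpha_if\beta_i}$ shows that $\ol f\in\im\iota$.
\end{proof}

By Fitting's lemma again, each object of $\cP$ is a finite sum of indecomposable objects $x$, and the algebras $\End(x)_0$ are local. Let $D_x$ be the residue division algebra of $\End(x)_0$. Choose a full subcategory $\cI$ containing one indecomposable object from each class up to isomorphism and shift, using projective modules as representatives where possible. Let $C$ be the set of the remaining objects of $\cI$. Passing to residue algebras, as we now do, is the usual way to study the trace of a Krull--Schmidt category (compare \cite{BHLW}).

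\begin{theorem}\label{zero}
There is an isomorphism
$$\Ab(\cP)_0/\im\iota\cong\bigoplus_{x\in C}D_x/[D_x,D_x]$$
commuting with $\xi$. Moreover, $(T_r\cP)_0\subseteq\im\iota$ for all $r$.
\end{theorem}
\begin{proof}
An object and its shift are related by an invertible homogeneous morphism, so $\Ab(\cP)_0=\Ab(\cI)_0$ by Lemma \ref{HS}. Let $f:x\to y$ and $g:y\to x$ be morphisms of $\cI$ of degrees $m$ and $-m$. If $fg$ or $gf$ is invertible, then $x\cong y[m]$. This forces $x=y$, and also $m=0$ because $x$ has nonzero bounded cohomology. In all other cases $fg$ and $gf$ lie in the radicals. So reduction modulo the radicals defines a surjection
$$\pi:\Ab(\cI)_0\to\bigoplus_{x\in\cI}D_x/[D_x,D_x]$$
commuting with $\xi$. Its kernel is spanned by classes of radical, hence nilpotent, endomorphisms, and lies in $\im\iota$ by Lemma \ref{nil}. Since $\im\iota$ is spanned by the classes of endomorphisms of the indecomposable projective modules, $\pi(\im\iota)$ is the sum of the terms with $x\notin C$. This gives the isomorphism.

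For a finite dimensional division algebra $D$, the reduced trace identifies $D/[D,D]$ with the center of $D$ and commutes with $p$-th powers. Indeed, after extending scalars from the center to a splitting field, both claims become familiar properties of the matrix trace. Thus $\xi$ is injective on $D/[D,D]$, and hence on $\Ab(\cP)_0/\im\iota$. The last assertion follows.
\end{proof}

\begin{coro}\label{cor}
Let $T=\{b\in\Lambda\mid b^{p^r}\in[\Lambda,\Lambda]\}$. Then
$$\HK^0_{r,0}(\Lambda)=\{a\in\ZZ(\Lambda)\mid aT\subseteq[\Lambda,\Lambda]\}.$$
In particular, this ideal is a derived invariant. For symmetric $\Lambda$ it equals $T^\perp$.
\end{coro}
\begin{proof}
By Lemma \ref{nil} and Theorem \ref{zero}, $\iota$ is an isomorphism of $\ZZ(\Lambda)$-modules from $T/[\Lambda,\Lambda]$ onto $(T_r\cP)_0$. Taking annihilators gives the formula, and Theorem \ref{main} gives the invariance. If $\Lambda$ is symmetric, then $[\Lambda,\Lambda]^\perp=\ZZ(\Lambda)$, so $T^\perp\subseteq\ZZ(\Lambda)$. For central $a$, the inclusion $aT\subseteq[\Lambda,\Lambda]$ means that $a$ is orthogonal to $T\,\ZZ(\Lambda)=T$.
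\end{proof}

\section{Example}

When all $D_x$ equal $\kk$, for instance over an algebraically closed field, Theorem \ref{zero} says that the classes $\ol{1_x}$, $x\in C$, form a basis of a complement to $\im\iota$. This is \cite[Theorem 6.2]{VZ}. In this section we show that the assumption on $D_x$ cannot be dropped from that statement.

Let $\Lambda$ be the path algebra of the Kronecker quiver, and let $L=\kk(t)$ be a finite extension of $\kk$ with $L\ne\kk$. The representation $L\rightrightarrows L$, with the arrows acting by $1$ and $t$, has endomorphism algebra $L$. It is therefore indecomposable and not projective, and its projective resolution gives an object $x\in C$ with $D_x=L$. The classes of identity morphisms span only the line $\kk$ in the summand $L$ of $\Ab(\cP)_0/\im\iota$. Corollary \ref{cor} is not affected. Here $\xi$ is injective on $\Lambda/[\Lambda,\Lambda]=\kk\times\kk$, so $(T_r\cP)_0=0$ and $\HK^0_{r,0}(\Lambda)=\ZZ(\Lambda)=\kk$ for all $r$.

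\end{document}
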